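\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\sel}{\mathcal F}
\newcommand{\altsel}{\mathcal G}
\newcommand{\pl}{\mathcal L}
\newcommand{\bl}{\mathbf l}
\newcommand{\bq}{\mathbf q}
\newcommand{\dd}{\mathrm d}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ord}{\mathrm{ord}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
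\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title[Derived heights and tame derivatives]{Derived $p$-adic heights and tame derivatives of $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rubin's formula, extended by Howard to the derived $p$-adic heights, computes heights against one distinguished Selmer class. In Kato's example this class is zero as soon as the Selmer rank exceeds one. We show that an Euler system gives exact formulas for the derived heights of all pairs of Selmer classes, if its $p$-adic $L$-functions are also differentiated in tame directions. For every elliptic curve over $\Q$ without complex multiplication and every odd prime of good ordinary reduction, this expresses all derived heights and the derived regulator through modular symbols, in any rank. There is no ambiguity by units, and nothing is assumed about the Shafarevich--Tate group, the main conjecture, the residual representation or nondegeneracy.
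\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction and Notation}

Let $p$ be an odd prime, $F$ a number field not containing $\mu_p$, and $F_\infty/F$ a $\Z_p$-extension whose group $\Gamma$ has topological generator $\gamma$. Let $\Sigma$ be a finite set of places containing those above $p\infty$, and $G_\Sigma=\Gal(F_\Sigma/F)$ the largest quotient of $G_F$ unramified outside $\Sigma$. Let $\Phi/\Q_p$ be a finite extension with integers $\cO$, and put
$$t=\gamma-1\qquad \Lambda=\cO[[t]]\qquad R=\Phi[[t]]\qquad K=\Phi((t))\qquad P=K/R.$$
The involution $\gamma\mapsto\gamma^{-1}$ is written $\iota$.

Let $S$ be a finite free $\cO$-module with a continuous action of $G_\Sigma$. Put $V=S\otimes\Phi$ and $V^*=\Hom(V,\Phi(1))$, with evaluation pairing $e$. Let $S_\Lambda=S\otimes\Lambda$ and $T_\Lambda=\Hom_\Lambda(S_\Lambda,\Lambda(1))$. Here and below, Galois acts on a group ring by the inverse of the tautological character. Tensoring with $R$, $K$, $P$ or $R/t^a$ gives $S_R$, $S_K$, $S_P$, $S_a$, and likewise for $T$.

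Let $B_k\subset F^\times$ be the group of elements all of whose valuations are divisible by $p^k$, and let $\Omega$ be the compositum of $F_\infty$ and all $F(\mu_{p^k},B_k^{1/p^k})$. For $F=\Q$ this is $\Q(\mu_{p^\infty})$. Put
$$\cT=\{g\in\Gal(F_\Sigma/\Omega)\mid \dim V/(g-1)V=1\}.$$
Throughout we make the usual hypothesis of the Euler system method: \emph{$V$ is irreducible, it is neither $\Phi$ nor $\Phi(1)$, and $\cT$ is not empty.}

Section \ref{pairing} recalls Howard's version \cite{howard} of the derived heights $h^{(r)}$ of Bertolini and Darmon \cite{BD}. Howard's main theorem (\cite{howard}, Thms.~2.5 and 4.5, generalizing \cite{rubin-height}) concerns a class $z\in H^1(G_\Sigma,S_\Lambda)$ with image $z_0\in H^1(G_\Sigma,V)$. If the $p$-adic $L$-function of $z$ vanishes to order at least $r$, then its $r^{\mathrm{th}}$ derivative is the linear form $h^{(r)}(z_0,\ )$. Howard points out that in rank greater than one this does not give the pairwise heights in a basis. For Kato's class it then gives nothing, since $z_0=0$. Nekov\'a\v r's version \cite{nekovar} of Rubin's formula, and the higher rank version of Burns, Kurihara and Sano (\cite{BKS1}, Thm.~6.2), likewise compute heights against one class. The derived regulator enters the leading term formulas of \cite{sano} and \cite{CHKLL}, which hold up to a $p$-adic unit and rely on main conjectures.

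In Section \ref{primes} we attach a $d\times d$ matrix $H$ over $R$ to a suitable set $N$ of $d$ auxiliary primes, where $d$ is the Selmer rank. This matrix computes all the derived heights. An auxiliary prime is a limit of Kolyvagin primes, a device due to Sweeting \cite{sweeting}. The matrix is an analogue of the organizing matrix of Mazur and Rubin \cite{organizing}.

In Section \ref{derivative} we suppose that $z$ belongs to an Euler system, so that its $p$-adic $L$-function has a derivative $\pl_M$ in the direction of each set $M$ of auxiliary primes. Theorem \ref{main} computes the derived heights of arbitrary pairs from these. When the $\pl_M$ are scalar valued, Theorem \ref{minors} shows that the ratios $\pl_{N\setminus M}/\pl_N$ are exactly the principal minors of $H$.

In Section \ref{elliptic} we treat elliptic curves over $\Q$. Without complex multiplication, $\pl_M$ becomes a power series $L_M$ made from modular symbols. The simplest case of the result reads
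$$h^{(1)}(x,x)=b_\bl(x,x)\cdot\frac{d}{dt}\,\frac{L_{N\setminus\bl}}{L_N}\Big|_{t=0}.$$
Here $x$ is any nonzero Selmer class, $N$ is chosen so that $x$ is locally trivial at $N\setminus\bl$, and $b_\bl$ is an explicit local symbol. For curves with complex multiplication we use elliptic units.

The classes of Proposition \ref{kolyvagin} are Kolyvagin's. Their local relations, their rigidity and their description by determinants are known in other settings \cite{rubin,mazur-rubin}; see \cite{angurel} for limits of primes. We prove the forms that we need. Under further hypotheses, Kurihara \cite{kurihara1,kurihara2} used tame derivatives of modular symbols to obtain relation matrices and Fitting ideals of Selmer groups, and his systems of Gauss sum type are the closest precedent for Theorem \ref{minors}. A link between cyclotomic and tame leading terms, in the spirit of our regulator formula, is proved in \cite{BKS2} for surjective $E[p]$ and tame primes $\ell$ with $p\nmid\#E(\mathbf F_\ell)$. What is new here is the determination of the height pairings themselves.

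A reader interested mainly in elliptic curves may start with Theorem \ref{elliptic theorem}.

\section{The $p$-adic height pairing}\label{pairing}

We use continuous cochains for finitely generated $\Lambda$-modules, and set
\begin{equation}\label{cochains}
\begin{gathered}
C(S_a)=C(S_\Lambda/t^a)\otimes\Phi\qquad C(S_R)=\varprojlim C(S_a)\\
C(S_K)=C(S_R)[1/t]\qquad C(S_P)=C(S_K)/C(S_R).
\end{gathered}
\end{equation}
The cohomology of $S_R$ is that of $S_\Lambda$ tensored with $R$. The local Tate pairing $\langle\ ,\ \rangle_v$ on $H^1(F_v,S_\bullet)\times H^1(F_v,T_\bullet)$ is perfect for $\bullet=a$ and $\bullet=K$.

For each $v\in\Sigma$ fix a $K$-subspace $H^1_\sel(F_v,S_K)$, with orthogonal complement $H^1_\altsel(F_v,T_K)$. Define $\sel$ on $S_R$ by taking preimages, on $S_P$ by taking images, and on $S_a$ by taking images from $S_R$. Do the same for $\altsel$.

\begin{Lem}\label{propagation}
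The condition $\sel$ on $S_a$ is the preimage of $\sel$ under $t^{-a}:S_a\to S_P$. It is the exact orthogonal complement of $\altsel$ on $T_a$.
\end{Lem}
\begin{proof}
One inclusion is clear. Suppose $t^{-a}c$ is the image of $w\in H^1_\sel(F_v,S_K)$. Then $t^aw$ comes from some $w'\in H^1_\sel(F_v,S_R)$, and $c-w'$ lies in the kernel of $H^1(F_v,S_a)\to H^1(F_v,S_P)$. This kernel consists of reductions of torsion classes of $H^1(F_v,S_R)$, and those satisfy $\sel$.

Local duality makes $H^1(F_v,S_R)$ the $\Phi$-dual of $H^1(F_v,T_P)$. As $H^1_\altsel(F_v,T_K)$ is a $K$-space, the annihilator of its image is $H^1_\sel(F_v,S_R)$. The second claim now follows from the first, applied to $T$.
\end{proof}

Let $Y_S=H^1_\sel(F,S_P)$ and $Y_T=H^1_\altsel(F,T_P)$ be the resulting Selmer groups in the cohomology of $G_\Sigma$. Since $V$ has no invariants, $Y_S[t^a]=H^1_\sel(F,S_a)$. Put
$$Y_S^{(r)}=t^{r-1}Y_S[t^r]\subset Y_S[t]=H^1_\sel(F,V),$$
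and similarly for $T$. \emph{We assume that $Y_S^{(1)}$ and $Y_T^{(1)}$ have the same dimension $d$.}

The following construction is Howard's (\cite{howard}, Thm.~1.8), after Flach \cite{flach}. Lift cocycles for $u\in Y_S$ and $w\in Y_T$ to cochains $\tilde u$, $\tilde w$ with values in $S_K$, $T_K$. As $H^3(G_\Sigma,P(1))=0$, we have $\dd\tilde u\cup\tilde w=\dd\epsilon$ in $C^3(G_\Sigma,P(1))$ for some $\epsilon$. At $v\in\Sigma$ lift $w$ to a cocycle $\tilde w_v$ whose class lies in $H^1_\altsel(F_v,T_K)$. Set
\begin{equation}\label{flach}
[u,w]=\sum_{v\in\Sigma}\inv_v(\tilde u\cup\tilde w_v-\epsilon)\in P.
\end{equation}
This is $R$-bilinear. It does not depend on the choices, by the reciprocity law and the orthogonality of $\sel$ and $\altsel$.

\begin{Def}
The height $h(u,w)\in\Phi$ is the residue of $[u,w]\,dt/(1+t)$. For $x=t^{r-1}u\in Y_S^{(r)}$ and $y\in Y_T^{(r)}$, the derived height is $h^{(r)}(x,y)=h(u,y)$.
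\end{Def}

A nondegenerate alternating equivariant pairing $V\times V\to\Phi(1)$ induces an $\iota$-semilinear isomorphism $c\mapsto c^\natural$ from $S_K$ to $T_K$. If there is one which carries $\sel$ to $\altsel$, we speak of the \emph{self-dual case}.

\begin{Rem}\label{abelian}
Let $A$ be an abelian variety with good ordinary reduction above $p$, as in \cite{howard}, \S\S3--4, and let $S=T_p(A)$. For $v\mid p$ let $\sel$ be the image of $H^1(F_v,\Fil_vS_K)$, where $\Fil_vS$ is the Tate module of the formal group. At the other places $H^1(F_v,S_K)=0$. This is a self-dual case, and $Y_S^{(1)}$ is the usual Selmer group of $V$.

Our $h^{(r)}$ is then, up to sign, the coefficient of $t^r$ in the pairing of \cite{howard}, Thm.~4.2. Indeed, the cochains in (\ref{flach}) matter only modulo a power of $t$. After multiplication by a fixed power of $p$ they reduce, for every $k$, to permissible choices in Howard's construction for $A[p^k]$. The two filtrations agree by induction, as each is given by the kernels of the pairings (for ours see the end of Proposition \ref{matrix}).
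\end{Rem}

\section{Auxiliary primes and the height matrix}\label{primes}

Fix a nonprincipal ultrafilter on the positive integers. Limits in $k$ are taken along it, and conditions on $k$ need only hold on a set belonging to it. Every sequence in a compact space then has a limit.

\begin{Def}
An \emph{auxiliary prime} $\bl$ is a sequence $(\ell_k,\chi_k,\sigma_k,\phi_k)$ of the following kind. The prime $\ell_k\notin\Sigma$ is finitely decomposed in $F_\infty$. The character $\chi_k:G_F\to\Z/p^k\Z$ is unramified outside $\ell_k$. In a decomposition group $D_k$ at $\ell_k$, the element $\sigma_k$ is a pro-$p$ inertia element with $\chi_k(\sigma_k)=1$, and $\phi_k$ is a Frobenius with $\chi_k(\phi_k)=0$. Finally $g_\bl=\lim\phi_k\in G_\Sigma$ lies in $\cT$.

A finite set $N$ of auxiliary primes is \emph{admissible} if $\chi_{\bq,k}(D_{\bl,k})=0$ for all distinct $\bl,\bq\in N$. We write $N_k$ for the set of the $\ell_k$ with $\bl\in N$.
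\end{Def}

Note that the norm of $\ell_k$ is $1$ modulo $p^k$. For a finite module $W$ let $C_N(W)$ be the ultraproduct of the complexes $C(G_{\Sigma\cup N_k},W)$. For a finitely generated $\Lambda$-module take the inverse limit over its finite quotients, and then proceed as in (\ref{cochains}). This functor is exact and has cup products. Its cohomology is written $H^i_N$. A cochain can be evaluated on sequences in $G_F$, such as $\sigma=(\sigma_k)$ and $\phi=(\phi_k)$. The same construction with $D_k$ defines the local cohomology $H^i(\bl,\ )$. At $v\in\Sigma$ it gives the ordinary local cohomology.

Write $g=g_\bl$. The map $c\mapsto(c(\phi),c(\sigma))$ identifies $H^1(\bl,S_\bullet)$ with $S_\bullet/(g-1)S_\bullet\oplus S_\bullet^g$. Let $\log_\bl:\Z_p(1)\to\Z_p$ send the value of the tame character at $\sigma$ to $1$. The invariant maps are canonical up to a common sign, which we fix so that the tame cup product is
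$$\langle c,c^*\rangle_\bl=\log_\bl\big(e(c(\sigma),c^*(\phi))-e(c(\phi),c^*(\sigma))\big).$$

The adjugate $\adj(1-g)$ maps the line $V/(g-1)V$ onto the line $V^g$. So there are nonzero $g$-invariant linear forms $f$ on $V$ and $f^*$ on $V^*$ with
$$f(v)f^*(v^*)=\log_\bl e(\adj(1-g)v,v^*).$$
Choose $v_0$ with $f(v_0)=1$, and define coordinates on the local cohomology by
\begin{gather*}
f_\bl(c)=f(c(\phi))\qquad c(\sigma)=\partial_\bl(c)\,\adj(1-g)v_0\\
f^*_\bl(c^*)=f^*(c^*(\phi))\qquad \partial^*_\bl(c^*)=\log_\bl e(v_0,c^*(\sigma)).
\end{gather*}
Then
\begin{equation}\label{tame}
\langle c,c^*\rangle_\bl=\partial_\bl(c)f^*_\bl(c^*)-f_\bl(c)\partial^*_\bl(c^*).
\end{equation}
We write $f_N=(f_\bl)_{\bl\in N}$, and so on. For $x\in Y_S^{(1)}$ and $y\in Y_T^{(1)}$ put
$$b_\bl(x,y)=\log_\bl e\big(\adj(1-g)x(g),y(g)\big)\in\Phi.$$

\begin{Lem}\label{duality}
Let $N$ be admissible.
\begin{enumerate}
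\item $H^1(G_\Sigma,S_\bullet)$ is the kernel of $\partial_N$ on $H^1_N(S_\bullet)$, and likewise for $T$.
\item The invariants at $\Sigma\cup N$ of a class in $H^2_N(P(1))$ sum to zero.
\item For $\bullet=a$ or $K$, the images of $H^1_N(S_\bullet)$ and $H^1_N(T_\bullet)$ in the local cohomology at $\Sigma\cup N$ are exact orthogonal complements.
\end{enumerate}
\end{Lem}
\begin{proof}
For finite coefficients and fixed $k$ these are inflation-restriction, reciprocity and Poitou--Tate duality. The groups involved have order bounded independently of $k$, by inflation-restriction and the Euler characteristic formula. So exactness survives the ultraproduct and the limits. This proves everything except (c) for $K$.

The limit over $a$ shows that the image of $H^1_N(S_R)$ is the annihilator of $H^1_N(T_P)$. The $R$-module $H^2_N(T_R)$ is complete, and finite-dimensional modulo $t$, hence finitely generated. So a power of $t$ kills the cokernel of $H^1_N(T_K)\to H^1_N(T_P)$. A local class orthogonal to $H^1_N(T_K)$ therefore comes from $H^1_N(S_R)$ after multiplication by a power of $t$.
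\end{proof}

\begin{Lem}\label{new prime}
Let $N$ be admissible and $g\in\cT$. There is an auxiliary prime $\bq$ with $g_\bq=g$ and $N\cup\bq$ admissible. If $c\in H^1_N(S_K)$ has $\partial_N(c)\ne0$, one can also arrange that $f_\bq(c)\ne0$. The same holds for a class in $H^1_N(T_K)$.
\end{Lem}
\begin{proof}
Let $B'_k\supset B_k$ consist of the $b\in F^\times$ whose valuations outside $N_k$ are divisible by $p^k$. For $\theta=\sum n_ih_i\in\Z_p[G_F]$ write $\sigma^\theta=\prod h_i\sigma^{n_i}h_i^{-1}$. Let $\varepsilon_0,\varepsilon_1:\Z_p[G_F]\to\Z_p$ be induced by the trivial and cyclotomic characters. Then $\chi_{\bl,k}(\sigma_{\bl,k}^\theta)=\varepsilon_0(\theta)$, and $\sigma_{\bl,k}^\theta$ multiplies $b^{1/p^k}$ by $\zeta^{\varepsilon_1(\theta)\ord_{\ell_k}(b)}$, for a fixed $\zeta$ of order $p^k$. As $\mu_p\not\subset F$, the map $(\varepsilon_0,\varepsilon_1)$ is onto $\Z_p^2$. Since $g$ fixes $B_k^{1/p^k}$, we can correct a lift of $g$ by such elements. We obtain lifts $g_k\in G_F$ which fix the $p^k$-th roots of $B_k'$ and are killed by all $\chi_{\bl,k}$.

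Suppose $\partial_\bl(c)\neq0$, and let $\mathfrak a=\ker\varepsilon_0\cap\ker\varepsilon_1$. For $\theta\in\mathfrak a$, replacing $g_k$ by $g_k\sigma_{\bl,k}^\theta$ keeps the above properties. It adds $f(\theta c(\sigma_\bl))$ to $f(c((g_k)))$, where $f$ is the form attached to $g$. Now $c(\sigma_\bl)$ is a nonzero $K$-multiple of a vector of $V$. The two-sided ideal $\mathfrak a$ does not kill $V$, because $V$ is neither $\Phi$ nor $\Phi(1)$. So the translates of that vector by $\mathfrak a$ span $V$, and some $\theta$ makes the added term nonzero. Thus we may assume $f(c((g_k)))\ne0$.

By Chebotarev's theorem choose $q_k$ whose Frobenius agrees with $g_k$ on $F(\mu_{p^k},B_k'^{1/p^k})$, under the $\chi_{\bl,k}$, on the $k^{\mathrm{th}}$ of a cofinal sequence of finite quotients of $G_\Sigma$, and under the cocycles on $G_{\Sigma\cup N_k}$ which represent the first $k$ finite truncations of $c$. We may avoid the primes that split completely in $F_\infty$, which have density zero.

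It remains to find $\chi_{\bq,k}$. Take a character of the units at $q_k$ onto $\Z/p^k\Z$. Extend it trivially to the units at all other places and to $F_v^\times$ for $v\in N_k$ or $v\mid\infty$. Elements of $B_k'$ are $p^k$-th powers at $q_k$, so this character extends to the idele class group modulo $p^k$-th powers.
\end{proof}

\begin{Def}
A \emph{frame} is an admissible set $N$ for which $f_N:Y_S^{(1)}\to\Phi^N$ and $f_N^*:Y_T^{(1)}\to\Phi^N$ are isomorphisms. Thus $|N|=d$.
\end{Def}

\begin{Lem}\label{restriction}
Let $G_0=\Gal(F_\Sigma/\Omega(V))$. Restriction to $G_0$ is injective on $H^1(G_\Sigma,V)$ and $H^1(G_\Sigma,V^*)$. Given nonzero classes $x,y$ in these groups, there is $g\in\cT$ with $f(x(g))f^*(y(g))\ne0$. The same holds for $S_K$ and $T_K$. Frames exist.
\end{Lem}
\begin{proof}
A compact group acting faithfully and irreducibly on $V$ has $H^1=0$ (\cite{rubin}, Thm.~C.1.1). The group $\Gal(\Omega(V)/F(V))$ has a filtration on whose pieces $G_F$ acts trivially or by the cyclotomic character, so it has no nonzero equivariant map to $V$. This gives injectivity, and then $x(G_0)$ spans $V$.

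Fix $\tau\in\cT$. The function $h\mapsto f(x(\tau h))$ on $G_0$ is a constant plus a nonzero homomorphism. Its zeros form at most one coset of a subgroup of infinite index, and two such cosets cannot cover $G_0$. This gives $g$. A nonzero class for $S_K$ is a power of $t$ times a class for $S_R$ which is nonzero modulo $t$, so that case follows. Repeated use of this and of Lemma \ref{new prime} lowers the dimensions of both $\ker f_N$ and $\ker f^*_N$ by one at each step.
\end{proof}

For $N=\emptyset$ the next lemma is the calculation behind Howard's theorem.

\begin{Lem}\label{rubin formula}
If $\hat u\in H^1_N(S_K)$ has image $u\in Y_S$, then for $w\in Y_T$
$$[u,w]=\sum_{v\in\Sigma}\langle\hat u,\tilde w_v\rangle_v+\sum_{\bl\in N}\partial_\bl(\hat u)f_\bl^*(w).$$
\end{Lem}
\begin{proof}
The recipe (\ref{flach}) makes sense in $C_N$, with $\Sigma\cup N$ in place of $\Sigma$ and the unramified condition at $N$. It is again independent of choices, by Lemma \ref{duality}(b). With global cochains inflated from $G_\Sigma$ we recover $[u,w]$, since the terms at $N$ are inflated from $\widehat\Z$ and so vanish. Now take instead a cocycle for $\hat u$ as $\tilde u$, with $\epsilon=0$, and use (\ref{tame}).
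\end{proof}

Let $\Sel^N(S_\bullet)\subset H^1_N(S_\bullet)$ consist of the classes satisfying $\sel$ at $\Sigma$, and define $\Sel^N(T_\bullet)$ using $\altsel$.

\begin{Prop}\label{matrix}
Let $N$ be a frame. Then $f_N:\Sel^N(S_R)\to R^N$ and $f^*_N:\Sel^N(T_R)\to R^N$ are isomorphisms. Define a matrix $H$ by $\partial_N=Hf_N$ on $\Sel^N(S_R)$. Then $\partial^*_N=H^\top f_N^*$ on $\Sel^N(T_R)$. The maps $f_N$ and $f_N^*$ identify $Y_S$ and $Y_T$ with the kernels of $H$ and $H^\top$ on $P^N$, and
$$[u,w]=\eta^\top H\xi$$
for any lifts $\xi,\eta\in K^N$ of $f_N(u)$ and $f^*_N(w)$. The kernels of $h^{(r)}$ are $Y_S^{(r+1)}$ and $Y_T^{(r+1)}$.
\end{Prop}
\begin{proof}
Pair $c\in\Sel^N(V)$ with $Y_T^{(1)}$. Reciprocity and the surjectivity of $f^*_N$ give $\partial_N(c)=0$. So $\Sel^N(V)=Y_S^{(1)}$, and $f_N$ is injective on it. By Lemma \ref{propagation} this is the $t$-torsion of $\Sel^N(S_a)$, so $f_N$ is injective on $\Sel^N(S_a)$. Likewise $f_N^*$ is injective on $\Sel^N(T_a)$. By (\ref{tame}) the kernels of $f_\bl$ and $f^*_\bl$ are exact orthogonal complements, so Lemma \ref{duality}(c) shows that both maps are onto $(R/t^a)^N$. Pass to the limit in $a$.

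The formula for $\partial^*_N$ is reciprocity. The description of $Y_S$ and $Y_T$ is Lemma \ref{duality}(a). The formula for $[u,w]$ is Lemma \ref{rubin formula} with $\hat u=f_N^{-1}(\xi)$.

Note that $H\equiv0\pmod t$. Put $H$ in Smith form:
\begin{equation}\label{smith}
U^\top HU'=\mathrm{diag}(t^{r_1},\dots,t^{r_d}),\qquad 1\le r_1\le\dots\le r_d\le\infty,
\end{equation}
with $t^\infty=0$. Let $x_i\in Y_S^{(1)}$ and $y_i\in Y_T^{(1)}$ correspond to the columns of $U'(0)$ and $U(0)$. Those with $r_i\ge r$ are bases of $Y_S^{(r)}$ and $Y_T^{(r)}$. On them $h^{(r)}(x_i,y_j)$ is $1$ if $i=j$ and $r_i=r$, and is $0$ otherwise. This gives the kernels.
\end{proof}

In the self-dual case the definitions give $f_\bl^*(c^\natural)=\mu_\bl f_\bl(c)^\iota$ and $\partial^*_\bl(c^\natural)=-\mu_\bl\partial_\bl(c)^\iota$ with $\mu_\bl\in\Phi^\times$. The proposition then gives $[u,w^\natural]=-[w,u^\natural]^\iota$. Since $\iota$ changes the sign of residues, $h(u,w^\natural)$ is symmetric. Putting $Q(u)=h(u,u^\natural)$, we get for $x=t^{r-1}u$ and $y$ in $Y_S^{(r)}$
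\begin{equation}\label{polar}
2h^{(r)}(x,y^\natural)=Q(u+y)-Q(u)-Q(y).
\end{equation}

\begin{Def}
We call $V$ \emph{large} if $\Q_p[G_F]\to\End_\Phi(V)$ is onto and some $\tau$ has all its positive powers in $\cT$. A pair of nonzero elements $u\in Y_S$, $w\in Y_T$ is \emph{accessible} if either $V\not\cong V^*$ as $\Q_p[G_F]$-modules, or we are in the self-dual case and $w=u^\natural$.
\end{Def}

In both cases the heights of the accessible pairs determine $h$. Every $V$ of dimension one over $\Q_p$ is large, with $\tau=1$. So is the Tate module of an abelian variety whose Galois image is open in $\mathrm{GSp}$, with $\tau$ a regular unipotent element.

\begin{Prop}\label{adapted}
Let $V$ be large, $(u,w)$ accessible, and $z\in H^1(G_\Sigma,S_R)$ nonzero. There are $g_1,\dots,g_d\in\cT$ such that any admissible $\{\bl_1,\dots,\bl_d\}$ with $g_{\bl_i}=g_i$ is a frame with $f_{\bl_1}(z)\ne0$ and $f_{\bl_i}(u)=f^*_{\bl_i}(w)=0$ for $i<d$.
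\end{Prop}
\begin{proof}
First, $\Q_p[G_F]$ maps onto $\End_R(S_a)$. It suffices to check this for $a=2$. The image maps onto $\End_\Phi(V)$, and the kernel is $0$ or all of $t\End_\Phi(V)$. If it were $0$, the image would be the graph of a derivation $\delta$ of the separable $\Q_p$-algebra $\End_\Phi(V)$, with $\delta(h)=-h$ for $h\in G_F$ lifting $\gamma$. But $\delta$ is inner, so $\delta(h)h^{-1}$ has trace zero, a contradiction.

Choose $a$ with $t^au=t^aw=0$. Put $X=\Hom_R(Y_S[t^a],P)$ and $X^*=\Hom_R(Y_T[t^a],P)$. Evaluation of cocycles is an equivariant homomorphism from $G_0$ to $\Hom_R(Y_S[t^a],S_P)=V\otimes X$. By the first step, the $\Q_p$-span of its image is $V\otimes X'$ for an $R$-submodule $X'$. If $X'\ne X$, a nonzero class of $Y_S[t]$ would vanish on $G_0$, contrary to Lemma \ref{restriction}. The same applies to $T$. If $V\not\cong V^*$ the two targets have no common composition factor, so the image of $G_0$ spans their sum. In the self-dual case we drop $X^*$, since the assertions about $T$ follow from those about $S$.

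Composing with the forms $f,f^*$ attached to $\tau$, we see that $G_0$ maps onto a lattice of $X\oplus X^*$. This homomorphism extends to the group generated by $G_0$ and $\tau$. Some $\tau^m$ with $m>0$ maps into the lattice, and then $\tau^mG_0\subset\cT$ maps onto it. As $P$ is injective, there are $\xi_1,\dots,\xi_d\in X$ which are independent on $Y_S[t]$ and satisfy $\xi_i(u)=0$ for $i<d$. Choose $\xi^*_i$ likewise for $w$. After scaling by a power of $p$, each $(\xi_i,\xi^*_i)$ is the image of some $g_i\in\tau^mG_0$.

Let $G_1\subset G_0$ be the kernel of the evaluation maps. The $\Phi$-span of $z(G_0)$ is nonzero and Galois stable. It is infinite-dimensional, since a lift of $\gamma$ has no eigenvalue on $S_K$ that is algebraic over $\Phi$. Hence $z(G_1)\ne0$, and so $z(G_1)$ spans $S_K$ over $K$. Multiplying $g_1$ by an element of $G_1$, we get $f(z(g_1))\ne0$.
\end{proof}

\section{Derived heights and tame derivatives of $L$-functions}\label{derivative}

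An \emph{Euler system} is a family of classes $z_{F'}\in H^1(F,S_\Lambda\otimes\cO[\Gal(F'/F)])$, where $F'$ runs over the finite abelian $p$-extensions of $F$ unramified at $\Sigma$. Each class is unramified outside $\Sigma$ and the primes ramified in $F'$. For $F'\subset F''$, the image of $z_{F''}$ is
$$\prod_\ell\det(1-\mathrm N\ell^{-1}\Fr_\ell)\cdot z_{F'},$$
where $\ell$ runs over the primes ramified in $F''$ but not in $F'$, and the determinant is taken over $\Lambda[\Gal(F'/F)]$. This is the definition of \cite{rubin}, rewritten by Shapiro's lemma. We fix an Euler system, and \emph{assume that the image $z$ of $z_F$ in $H^1(G_\Sigma,S_K)$ is not zero.}

For admissible $N$ put $\Lambda_N=\Lambda[[s_\bl:\bl\in N]]$ and $s_N=\prod s_\bl$. Let $S_N=S_\Lambda\otimes_\Lambda\Lambda_N$, with Galois action twisted by $\prod(1+s_\bl)^{-\chi_{\bl,k}}$ on each finite quotient, for large $k$. The fields cut out by $(\chi_{\bl,k})_{\bl\in N}$ have group $(\Z/p^k\Z)^N$, and their Euler system classes define $z_N\in H^1_N(S_N)$.

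\begin{Prop}\label{kolyvagin}
There is a unique $w_N\in H^1_N(S_N)$ with $z_N=s_Nw_N$. Let $\kappa_N\in H^1_N(S_\Lambda)$ be the value of $(-1)^{|N|}w_N$ at $s=0$. Then $\kappa_\emptyset=z_F$, and for $\bl\in N$
\begin{equation}\label{relations}
f_\bl(\kappa_N)=0\qquad\partial_\bl(\kappa_N)=-f_\bl(\kappa_{N\setminus\bl}).
\end{equation}
\end{Prop}
\begin{proof}
Fix $\bl\in N$ and put $M=N\setminus\bl$. At level $k$ let $W$ and $\overline W$ be the coefficient modules for $N$ and $M$. By admissibility $\phi_k$ acts on $\overline W$ through its action on $S_\Lambda$. Its image in $\Gamma$ is nontrivial, so for $x\in\Z_p^\times$ the element $\det(x-\phi_k)\in\Lambda$ is nonzero modulo the maximal ideal of $\cO$. Thus $x-\phi_k$ is injective on $\overline W$ and on $\overline W/p^k$.

Let $I\subset D_k$ be the inertia group, so that $H^1(I,W)=\overline W(-1)$. Taking $x=\mathrm N\ell_k$ shows that this has no Frobenius invariants. So the class for $N$ has a cocycle $c$ whose values on $D_k$ lie in
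$$W^I=s_\bl^{-1}\big((1+s_\bl)^{p^k}-1\big)W.$$
Let $c'$ be a cocycle for the class for $M$. The image of $c$ in $\overline W$ is $\det(1-\mathrm N\ell_k^{-1}\phi_k)c'+\dd b$ for some $b$. Evaluation at $\phi_k$ gives
$$(1-\phi_k)\big(\adj(1-\phi_k)c'(\phi_k)-b\big)\equiv0\pmod{p^k},$$
so $b\equiv\adj(1-\phi_k)c'(\phi_k)$. Take the limit in $k$, and note that $\det(1-g)=0$ for $g=g_\bl$. We obtain cocycles $c$, $c'$ for $z_N$, $z_M$ such that
\begin{equation}\label{congruence}
c(\sigma)=c(\phi)=0,\qquad c\equiv\dd b\pmod{s_\bl},\qquad b=\adj(1-g)c'(\phi).
\end{equation}

In particular $z_N$ is divisible by each $s_\bl$. No module $S_{M'}$ with $M'\subset N$ has invariants. So $s_\bl$ is injective on $H^1_N(S_N)$, and on $H^1_N(S_N/s_\bq)$ for $\bq\ne\bl$. Hence $z_N$ is uniquely divisible by $s_N$.

Since $\adj(1-g)$ kills the image of $g-1$, we have $b=s_M\adj(1-g)w_M(\phi)$. Regard $b$ as an element of $S_N$ which does not involve $s_\bl$. The cocycle $(c-\dd b)/s_\bl$ represents $s_Mw_N$. By (\ref{congruence}) it sends $\phi$ to $0$ and $\sigma$ to $b/(1+s_\bl)$. Reduce modulo $s_\bl$ and cancel $s_M$. This gives $f(w_N(\phi))\equiv0$ and $w_N(\sigma)\equiv\adj(1-g)w_M(\phi)$. Setting $s=0$ proves (\ref{relations}).
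\end{proof}

\begin{Def}
The \emph{tame derivative} $\pl_N$ is the $K$-linear form
$$\pl_N(c)=\sum_{v\in\Sigma}\langle\kappa_N,c_v\rangle_v\qquad\text{on}\quad\bigoplus_{v\in\Sigma}H^1_\altsel(F_v,T_K).$$
\end{Def}

Thus $\pl_\emptyset$ is the $p$-adic $L$-function of $z$ in the sense of \cite{howard}, Def.~2.4.

\begin{Thm}\label{main}
Let $N$ be a frame and $\bl\in N$. Let $c\in\Sel^N(T_R)$ be the class with $f^*_\bl(c)=1$ and $f^*_{N\setminus\bl}(c)=0$. Suppose $\pl_N(c)\ne0$, and put
$$\rho=\pl_{N\setminus\bl}(c)/\pl_N(c).$$
Let $u\in Y_S$ and $w\in Y_T$ be locally trivial at $N\setminus\bl$.
\begin{enumerate}
\item We have $\rho=H_{\bl\bl}$, and $[u,w]=\xi\eta\rho$ for any lifts $\xi,\eta\in K$ of $f_\bl(u)$, $f_\bl^*(w)$.
\item If $x=t^{r-1}u$ is a nonzero element of $Y_S^{(r)}$ and $w=y\in Y_T^{(r)}$, then $\rho$ vanishes to order at least $r$ and
$$h^{(r)}(x,y)=b_\bl(x,y)\cdot\frac{\rho^{(r)}(0)}{r!}.$$
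\end{enumerate}
If $V$ is large, such $N$ and $\bl$ exist for every accessible pair $(u,w)$.
\end{Thm}
\begin{proof}
Put $M=N\setminus\bl$. Apply reciprocity to the pairs $(\kappa_N,c)$ and $(\kappa_M,c)$. By (\ref{tame}) and (\ref{relations}) the terms at $M$ vanish. At $\bl$ we have $f_\bl(\kappa_N)=0$ and $\partial_\bl(\kappa_M)=0$. Therefore
$$\pl_N(c)=-\partial_\bl(\kappa_N)=f_\bl(\kappa_M)\qquad\quad\pl_M(c)=f_\bl(\kappa_M)\partial^*_\bl(c)=f_\bl(\kappa_M)H_{\bl\bl}.$$
With Proposition \ref{matrix} this proves (a). In (b), $\xi$ has a pole of exact order $r$, and $H_{\bl\bl}\xi\in R$. So $t^r$ divides $\rho$. The formula is obtained by taking residues in (a).

For the last claim take $g_1,\dots,g_d$ from Proposition \ref{adapted}. We choose $\bl_1,\bl_2,\dots$ in turn, with $g_{\bl_i}=g_i$ and $f_{\bl_i}(\kappa_{\{\bl_1,\dots,\bl_{i-1}\}})\ne0$. For $i=1$ this holds by the choice of $g_1$. For $i>1$ the class is ramified at $\bl_{i-1}$ by (\ref{relations}), so Lemma \ref{new prime} applies. With $\bl=\bl_d$ we get $\pl_N(c)=f_\bl(\kappa_{N\setminus\bl})\ne0$.
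\end{proof}

If $d=1$ then $\pl_N(c)=f_\bl(z)$, and (b) with $x=z_0$ is Howard's formula.

\begin{Thm}\label{minors}
Suppose that the forms $\pl_N$ all lie on one $K$-line, as happens when $\bigoplus_vH^1_\altsel(F_v,T_K)$ is one-dimensional. Then for every frame $N$ we have $\pl_N\ne0$, and
$$\pl_{N\setminus M}=\det(H_M)\cdot\pl_N$$
for all $M\subset N$, where $H_M$ is the principal submatrix indexed by $M$. In particular (a) and (b) of Theorem \ref{main} hold for every frame, with $\rho=\pl_{N\setminus\bl}/\pl_N$.
\end{Thm}
\begin{proof}
The line corresponds to a subspace $\sel'$ of $\bigoplus_vH^1(F_v,S_K)$ which contains $\sel$ with codimension one. Let $\lambda$ be a linear form on $\sel'$ with kernel $\sel$. For any admissible $N$ let $Z_N\subset H^1_N(S_K)$ and $Z^*_N\subset H^1_N(T_K)$ be defined by imposing $\sel'$ and its orthogonal complement at $\Sigma$. Then $\kappa_N\in Z_N$, and we may identify $\pl_N$ with $\lambda(\kappa_N)$.

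We first show $Z^*_\emptyset=0$. If it contained $y\ne0$, we could choose $\bq$ with $f_\bq(z)f^*_\bq(y)\ne0$. But reciprocity for $(\kappa_\bq,y)$ says that this product is zero. By Proposition \ref{matrix}, the Selmer groups of $S_K$ and $T_K$ have the same dimension. Lemma \ref{duality}(c) now shows that $Z_\emptyset=Kz$, and that for each $\bl$ there is $c_\bl\in Z_\bl$ with $\partial_\bl(c_\bl)=1$. So $z$ and the $c_\bl$ with $\bl\in N$ form a basis of $Z_N$.

Let $D_N$ denote the determinant of $|N|+1$ linear forms on this basis. Define $\kappa'_N\in Z_N$ by requiring $\mu(\kappa'_N)=D_N(\mu,f_N)$ for every linear form $\mu$. For $M\subset N$ we then have
\begin{equation}\label{determinant}
\mu(\kappa'_{N\setminus M})=D_N(\mu,f_{N\setminus M},\partial_M),
\end{equation}
each $\partial_\bl$ standing in the position of $f_\bl$. As $D_N$ is alternating, the $\kappa'_N$ satisfy (\ref{relations}). So do the differences $\delta_N=\kappa_N-\kappa'_N$, and $\delta_\emptyset=0$.

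We prove $\delta_N=0$ for all admissible $N$ by induction on $|N|$. By (\ref{relations}) and induction $\delta_N$ is unramified at $N$, so $\delta_N=az$ with $a\in K$. If $f_\bl(z)\ne0$ for some $\bl\in N$, then $f_\bl(\delta_N)=0$ forces $a=0$.

Otherwise pick $\bl\in N$. Since $f_\bl$ vanishes on $Z_\emptyset$, duality provides $y\in Z^*_\bl$ with $\partial^*_\bl(y)=1$. Lemmas \ref{restriction} and \ref{new prime} give $\bq$ with $N\cup\bq$ admissible and $f_\bq(z)f^*_\bq(y)\ne0$. By the case just treated, $\delta$ vanishes on each subset of $N\cup\bq$ which has $|N|$ elements and contains $\bq$. Hence $\delta_{N\cup\bq}$ is locally trivial at $N$. Reciprocity for $(\delta_{N\cup\bq},y)$ leaves only the term at $\bq$, which is $-af_\bq(z)f^*_\bq(y)$. So $a=0$.

Finally let $N$ be a frame. The kernel of $\lambda$ on $Z_N$ is $\Sel^N(S_K)$, which has codimension one. Take its basis dual to $f_N$, and adjoin a vector on which $\lambda=1$. Computing (\ref{determinant}) for $\mu=\lambda$ in this basis gives $\lambda(\kappa_{N\setminus M})=C\det(H_M)$, where $C\ne0$ comes from the change of basis and does not depend on $M$.
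\end{proof}

Put $e_r=\dim Y_S^{(r)}/Y_S^{(r+1)}$. Suppose $\bigcap Y_S^{(r)}=0$. Choose bases $x_i$ of $Y_S^{(1)}$ and $y_i$ of $Y_T^{(1)}$ such that those with $r_i\ge r$ span the $r^{\mathrm{th}}$ steps of the filtrations. The derived regulator and the tame regulator are
$$\Reg=\prod_r\det\big(h^{(r)}(x_i,y_j)\big)_{r_i=r_j=r}\qquad\Reg_N=\det\Big(\sum_{\bl\in N}b_\bl(x_i,y_j)\Big).$$
For a frame $N$ their ratio does not depend on the bases.

\begin{Cor}\label{regulator}
Keep the hypothesis of Theorem \ref{minors}. Then $\pl_\emptyset\ne0$ if and only if $\bigcap Y_S^{(r)}=0$. In that case $[\ ,\ ]$ is perfect, and the following hold.
\begin{enumerate}
\item For every frame $N$, the series $\pl_\emptyset/\pl_N$ vanishes to order exactly $\sum re_r$, with leading coefficient $\Reg/\Reg_N$.
\item For any auxiliary prime $\bl$ define $u_\bl\in Y_S$ and $w_\bl\in Y_T$ by $[u_\bl,\ ]=f_\bl^*$ and $[\ ,w_\bl]=f_\bl$. Then $[u_\bl,w_\bl]$ is the polar part of $\pl_\bl/\pl_\emptyset$.
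\end{enumerate}
\end{Cor}
\begin{proof}
We have $\pl_\emptyset/\pl_N=\det H$. In the bases given by (\ref{smith}), $\Reg=1$ and $\Reg_N=\det U(0)\det U'(0)$. This proves everything but (b). As $\lambda(z)\neq0$, we may take $\lambda(c_\bl)=0$. Then $\kappa_\bl=f_\bl(c_\bl)z-f_\bl(z)c_\bl$ gives $\pl_\bl/\pl_\emptyset=f_\bl(c_\bl)$. By Lemma \ref{rubin formula} the image of $c_\bl$ in $Y_S$ is $u_\bl$.
\end{proof}

\section{Elliptic curves and modular symbols}\label{elliptic}

Let $E/\Q$ be an elliptic curve without complex multiplication, with good ordinary reduction at $p$ and unit root $\alpha$. Take $F=\Q$, $S=T_p(E)$ and $\sel$ as in Remark \ref{abelian}, so that $d$ is the corank of $\Sel_{p^\infty}(E/\Q)$. The Galois image is open in $\mathrm{GL}_2(\Z_p)$ by Serre \cite{serre}, so our standing hypothesis holds and $V$ is large.

An auxiliary prime now amounts to a sequence of primes $\ell_k\equiv1\pmod{p^k}$, with discrete logarithms $\chi_k:(\Z/\ell_k\Z)^\times\to\Z/p^k\Z$, whose Frobenius elements tend to some $g$ acting as a nontrivial unipotent element. A set is admissible if its primes at level $k$ are $p^k$-th powers modulo one another. In terms of the Weil pairing,
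$$b_\bl(x,y)=\log_\bl e\big((g-1)x(g),y(g)\big).$$

Let $[\,\cdot\,]$ be the plus modular symbol of $E$ divided by the real period $\Omega_E$. For $n$ prime to $\Sigma$, the Mazur--Swinnerton-Dyer measure on $(\Z/n\Z)^\times\times\Z_p^\times$ is
$$\mu_n(a\bmod np^m)=\alpha^{-m}[a/np^m]-\alpha^{-m-1}[a/np^{m-1}].$$
It is bounded independently of $n$. For admissible $N$ let $n_k$ be the product of the primes in $N_k$, and define
$$L_N(t)=\lim_k\int\prod_{\bl\in N}\chi_{\bl,k}(a)\cdot\langle a\rangle\,d\mu_{n_k}(a)\ \in\ \Lambda[1/p].$$
Here $\langle a\rangle\in\Gamma\subset\Lambda^\times$ is the image of $a$, and the values of $\chi_{\bl,k}$ are lifted to integers. Thus $L_\emptyset$ is the usual $p$-adic $L$-function. It is nonzero by Rohrlich \cite{rohrlich}.

We recall two facts. Let $F'\subset\Q(\mu_n)$ be a $p$-extension of conductor $n$ with group $G$. Let $\psi$ be a finite order character of $\Gamma\times G$ whose restriction to $\Gamma$ has conductor $p^m>1$, and let $\mathfrak g(\psi)$ be its Gauss sum modulo $np^m$. Assume that $\psi$ has conductor $np^m$. First, the image $\Theta_n$ of $\mu_n$ in $\Lambda[G][1/p]$ satisfies \cite{MTT}
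\begin{equation}\label{interpolation}
\psi(\Theta_n)=\alpha^{-m}\mathfrak g(\psi)L(E,\psi^{-1},1)/\Omega_E.
\end{equation}
Second, after enlarging $\Sigma$ there is Kato's Euler system (\cite{kato}, Thms.~6.6, 9.7 and Ex.~13.3). It satisfies
\begin{equation}\label{kato}
\sum_g\psi^{-1}(g)\exp^*(gz_{F'})=\psi(\nu)L(E,\psi^{-1},1)/\Omega_E,
\end{equation}
where the class is taken at the layer of conductor $np^m$ and $g$ runs over the group of that layer. Here $\nu$ is a fixed rational combination of Artin symbols of $\Sigma$-units prime to $p$. It collects Kato's auxiliary factors and the Euler factors at the finite primes of $\Sigma$ other than $p$, and its augmentation is nonzero.

\begin{Prop}\label{comparison}
For Kato's Euler system there is a basis $\pi$ of the line $H^1_\altsel(\Q_p,T_K)$ such that $\pl_N(\pi)=L_N$ for every admissible $N$. In particular $z\neq0$.
\end{Prop}
\begin{proof}
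We use the standard local points (compare the appendix of \cite{rubin-modular}, and \cite{kataoka}). Put $A=\Z[\mu_n]\otimes\Z_p$ and $\beta=p/\alpha$. Let $\varphi$ act on $A[1/p][[X]]$ by $\Fr_p$ on $A$ and by $X\mapsto(1+X)^p-1$. By Honda's theory \cite{honda}, a series $\lambda$ with $\lambda(0)\in pA$, integral derivative and $(\alpha-\varphi)(\beta-\varphi)\lambda\in pA[[X]]$ is the logarithm of a point of the formal group $\widehat E$ over $A[[X]]$.

The series $\theta=\zeta_n\sum_{\delta\in\mu_{p-1}}(1+X)^\delta$ has no linear term. Therefore
$$\lambda=\beta(\beta-\Fr_p)^{-1}\theta(0)+\sum_{i\ge0}\beta^{-i}\varphi^i(\theta-\theta(0))$$
converges. It solves $(1-\varphi/\beta)\lambda=\theta$ and satisfies Honda's conditions. So $\alpha^{-m}(\Fr_p^{-m}\lambda)(\zeta_{p^m}^{1/n}-1)$ is the logarithm of a point $\pi_{n,m}$, which we may take to be fixed by $\mu_{p-1}$. We have
$$\log\pi_{n,m}=\alpha^{-m}\mathrm{Tr}_{\mu_{p-1}}(\zeta_{np^m})+p^{-1}\log\pi_{n,m-1}.$$
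The group $\widehat E$ has no torsion over fields whose ramification degree is a power of $p$. Hence these points are norm compatible for $m\ge1$.

Their norms to the cyclotomic tower of $F'$ give, by Kummer theory, a local class $\pi_n$ for the dual of $S_\Lambda\otimes\Z_p[G]$. Its image in $H^1(\Q_p,T_\Lambda)$ is $\mu(n)$ times the translate of $\pi_1$ by the inverse Artin symbol of $n$, where $\mu(n)$ is the M\"obius function. The class $\pi_1$ satisfies $\altsel$. Up to a sign, which we absorb in $\nu$, the Tate pairing is the trace of $\exp^*\cdot\log$. Also $\sum_g\psi(g)g\log\pi_n=\alpha^{-m}\mathfrak g(\psi)$ at the layer of conductor $np^m$. So (\ref{interpolation}) and (\ref{kato}) give
$$\psi(\langle z_{F'},\pi_n\rangle_p)=\psi(\nu\Theta_n)$$
for $\psi$ of conductor $np^m$.

Take $n=n_k$ and pass to the limit, obtaining $\pi_N$ and $\nu_N,\Theta_N\in\Lambda_N[1/p]$. A finite order character of $\Gamma\times\Z_p^N$ which is nontrivial on every factor has conductor $n_kp^m$ for all large $k$. An element of $\Lambda_N[1/p]$ killed by all these characters is zero. Hence
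$$s_N\langle w_N,\pi_N\rangle_p=\nu_N\Theta_N.$$
At $s=0$ the element $\nu_N$ becomes $\nu_\emptyset\ne0$. So no $s_\bl$ divides $\nu_N$, and $s_N$ divides $\Theta_N$. The coefficient of $s_N$ in $\Theta_N$ is $L_N$. Since $n_k\to1$ in $\Z_p^\times$, the class $\pi_N$ becomes $(-1)^{|N|}\pi_1$ at $s=0$. Dividing by $s_N$ and setting $s=0$, we find $\pl_N(\pi_1)=\nu_\emptyset L_N$. Take $\pi=\nu_\emptyset^{-1}\pi_1$, which is nonzero because $L_\emptyset$ is.
\end{proof}

\begin{Thm}\label{elliptic theorem}
Let $E/\Q$ be an elliptic curve without complex multiplication, and $p$ an odd prime of good ordinary reduction. For every frame $N$ we have $L_N\ne0$, and the following hold.
\begin{enumerate}
\item $L_{N\setminus M}=\det(H_M)L_N$ for all $M\subset N$.
\item If $u\in Y_S$ is locally trivial at $N\setminus\bl$, and $\xi,\eta\in K$ lift $f_\bl(u)$ and $f_\bl^*(u^\natural)$, then
$$Q(u)=\mathrm{Res}_{t=0}\ \xi\eta\,\frac{L_{N\setminus\bl}}{L_N}\,\frac{dt}{1+t}.$$
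If moreover $x=t^{r-1}u$ is a nonzero element of $Y_S^{(r)}$, then
$$h^{(r)}(x,x)=\frac{b_\bl(x,x)}{r!}\cdot\frac{d^r}{dt^r}\,\frac{L_{N\setminus\bl}}{L_N}\Big|_{t=0}.$$
\item The leading term of $L_\emptyset/L_N$ is $(\Reg/\Reg_N)\,t^{e_1+2e_2+3e_3+\cdots}$.
\end{enumerate}
Every nonzero $u\in Y_S$ is locally trivial at all but one member of some frame. So (b) and (\ref{polar}) give $h^{(r)}(x,y)$ for all $r$ and all $x,y\in Y_S^{(r)}$.
\end{Thm}
\begin{proof}
Combine Proposition \ref{comparison} with Theorems \ref{main} and \ref{minors} and Corollary \ref{regulator}.
\end{proof}

By \cite{howard}, Cor.~4.3, the integer $e_r$ is the multiplicity of $\Lambda/t^r$ in the dual of $\Sel_{p^\infty}(E/\Q_\infty)$. One frame determines all of these multiplicities.

\begin{Cor}
For any frame $N$, the lower convex hull of the points
$$\big(|M|,\ \ord_t(L_{N\setminus M}/L_N)\big),\qquad M\subset N,$$
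has slope $r$ with horizontal length $e_r$, for every $r$.
\end{Cor}
\begin{proof}
By (\ref{smith}), every $i\times i$ minor of $H$ is divisible by $t^{r_1+\dots+r_i}$. Let $i=e_1+\dots+e_r$ and $|M|=i$. By the Cauchy--Binet formula, $\det H_M$ has exactly this order if $f_{N\setminus M}$ is injective on $Y_S^{(r+1)}$ and $f^*_{N\setminus M}$ is injective on $Y_T^{(r+1)}$. By self-duality these two conditions agree, and some $M$ satisfies the first.
\end{proof}

Now let $E/\Q$ have complex multiplication by $F$, again with good ordinary reduction at $p$, and let $F_\infty/F$ be cyclotomic. Then $p$ splits in $F$, and over $F$ we have $V_p(E)=V\oplus V^*$ with $V$ and $V^*$ distinct characters. So $V$ is large and every pair of nonzero classes is accessible. For the ordinary conditions, complex conjugation exchanges $Y_S^{(1)}$ and $Y_T^{(1)}$, and $\bigoplus_vH^1_\altsel(F_v,T_K)$ is a line. The twisted elliptic units form an Euler system (\cite{rubin}, \S3.3 and Ch.~6), with $z\ne0$ by \cite{kato}, Prop.~15.9, and \cite{rohrlich}. Theorems \ref{main} and \ref{minors} therefore give all derived heights of these curves too. The $L$-functions in this case are those of the elliptic units; we do not claim a formula in modular symbols.

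We close with the relation to the $p$-adic Birch and Swinnerton-Dyer conjecture. One has $L_N(0)=(1-\alpha^{-1})^2\delta_N$, where
$$\delta_N=\lim_k\sum_{a\in(\Z/n_k\Z)^\times}[a/n_k]\prod_{\bl\in N}\chi_{\bl,k}(a)$$
is a limit of Kurihara's numbers. For $E$ without complex multiplication, any frame $N$ and any basis $x_1,\dots,x_d$ of $Y_S^{(1)}$, the identity $L_\emptyset=\det(H)L_N$ gives
$$\frac{L_\emptyset^{(d)}(0)}{d!}=(1-\alpha^{-1})^2\cdot\det\big(h^{(1)}(x_i,x_j)\big)\cdot\frac{\delta_N}{\det\big(\sum_\bl b_\bl(x_i,x_j)\big)}.$$
This has the shape of the formula conjectured in \cite{MTT}, with the last factor in place of the rational Birch and Swinnerton-Dyer quotient. We do not prove that these two numbers are equal, nor that $h^{(1)}$ is nondegenerate.

\end{document}
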